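# The worst-case gap of rotated GPTQ in every dimension, and a fast rotation that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li determined the worst high-rate gap between Haar-rotated GPTQ and WaterSIC when the dimension $n$ tends to infinity at a fixed condition number $\kappa$. We remove both restrictions. For Haar rotations we bound every Cholesky pivot in every dimension, with no dependence on $\kappa$, and we determine the worst-case gap for all relative sizes of $n$ and $\kappa$. We then show that three rounds of the randomized Hadamard transform, with random signs only, are minimax optimal among all data-independent rotations, up to $o(1)$ bits uniformly in $\kappa$. Two rounds do not obey the Haar pivot law. For large $\kappa$, one round is worse than Haar by between $0.41$ and $0.5$ bit.

## 1. Setting and previous results

For a positive semidefinite $n\times n$ matrix $S$, the $k$-th Cholesky pivot is

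$$\pi_k(S)=\min\{x^\top Sx:\ x_k=1,\ x_j=0\text{ for }j>k\}.\tag{1}$$

It is monotone and upper semicontinuous in $S$, and $\lambda_{\min}(S)\le\pi_k(S)\le S_{kk}$.

Let $\Sigma\succ0$ have eigenvalues $\lambda_j$, with arithmetic, geometric and harmonic means $\mathrm{AM},\mathrm{GM},\mathrm{HM}$. For a random orthogonal matrix $V$ put
$$\hat F=V^\top FV,\qquad \pi_k=\pi_k(\hat\Sigma),\qquad \bar\pi=\tfrac1n\textstyle\sum_k\pi_k.$$
At high rate with entropy coding, GPTQ needs $\frac12\log_2(\bar\pi/\mathrm{GM})$ more bits per weight than WaterSIC [2]. Ordentlich and Polyanskiy [3] asked for the worst case of this gap. At equal expected distortion the worst case is $\frac12\log_2W_n^V(\kappa)$, where
$$W_n^V(\kappa)=\sup\{\mathbb E\bar\pi/\mathrm{GM}:\ \Sigma\text{ has condition number at most }\kappa\}.$$
We write $W_n$ when $V$ is Haar. Throughout, $n\ge2$, $\kappa>1$, $\epsilon=1/\kappa$, $L=\ln\kappa$ and $\tau=\frac1n\operatorname{tr}$.

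Let $\nu$ be the spectral measure of $\Sigma$ and $T(s)=\int\frac{x}{s+x}\,d\nu$. For $0<t<1$ define $s_t$ by $T(s_t)=t$, and set
$$h(t)=\frac{ts_t}{1-t},\qquad D=\int_0^1h(t)\,dt.$$
The function $h$ is continuous and non-increasing from $\mathrm{AM}$ to $\mathrm{HM}$ [1]. We extend it by these constants outside $(0,1)$. It is classical in the theory of Lyapunov exponents [4].

The best previous results are due to Li [1].

**(L1)** For Haar $V$, spectra in a fixed interval $[\epsilon,1]$ and fixed $\delta>0$, $\max_{k\ge\delta n}|\pi_k-h(k/n)|\to0$, with exponential tail bounds whose constants depend on $\kappa$.

**(L2)** The supremum $W_\infty(\kappa)$ of $D/\mathrm{GM}$ over measures on $[\epsilon,1]$ is attained, and only at measures $\nu_q=(1-q)\delta_\epsilon+q\delta_1$ with $0<q<1$. As $\kappa\to\infty$,
$$W_\infty(\kappa)\sim 2\kappa/(eL)^2.$$

These results do not determine the gap when $\kappa$ grows with $n$. Li also leaves open the worst case of randomized Hadamard transforms, the upper bound for the "fake Haar" rotations of Anderson and Farrell [5], and the uniqueness of the maximizing $q$.

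Related results concern other quantities.

- Dereziński et al. [6] estimate the residual of a Gaussian sketch when the sketch size is below the stable rank. Epperly and Webber [7] give sharp worst-case bounds for it.
- Ben-Basat et al. [8] show that three Hadamard rounds match a Haar rotation on fixed-size blocks of a single vector.
- Yang [9] shows that two rounds followed by random sampling give a subspace embedding of optimal order.

## 2. New results

Put $\eta_n=\frac2n\sum_{j\le n}\frac1j$.

**Theorem 1 (no condition number).** Let $V$ be Haar and let $\Sigma\succ0$ be arbitrary.

(a) For every $1\le k\le n$,
$$\Big(1-\frac2{n-k+1}\Big)h\Big(\frac{k+2}n\Big)\le\mathbb E\pi_k\le\Big(1+\frac2{n-k+1}\Big)h\Big(\frac{k-3}n\Big),\qquad \mathbb E\frac1{\pi_k}\le\frac{1+2/k}{h(\frac{k+2}n)}.$$

(b) $(1-\eta_n)D-3\,\mathrm{AM}/n\ \le\ \mathbb E\bar\pi\ \le\ (1+\eta_n)(D+3\,\mathrm{AM}/n)$.

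(c) If $N:=nD/\mathrm{AM}\ge2$, then, with an absolute constant $C$,
$$\mathbb E\,\frac1n\sum_k|\pi_k-h(k/n)|\le CD\sqrt{\frac{\ln N}N}.$$

For example, if $n=4096$ and $\mathrm{AM}\le10D$, part (b) determines the gap within $0.009$ bit, whatever $\kappa$ is. A term of order $\mathrm{AM}/n$ is necessary: in the limit of a rank-one projection, $\mathbb E\bar\pi=\mathrm{AM}/n\sim2D$.

**Theorem 2 (the worst case for all $n$ and $\kappa$).**

(a) $W_n^V(\kappa)\ge W_n(\kappa)$ for every law of $V$ that does not depend on $\Sigma$.

(b) With an absolute constant $C$,
$$|\ln W_n(\kappa)-\ln W_\infty(\kappa)|\le C\,\frac{\ln(n\kappa)}n.$$

(c) As $\kappa\to\infty$, uniformly in $n$,
$$W_n(\kappa)\sim M_n(\kappa):=\max_{1\le r\le n}\frac{r(r+1)}{2n^2}\,\kappa^{1-r/n}.$$

(d) With $c=1-(1-\epsilon)q$, we have $D(\nu_q)=1+\epsilon-c+c\ln c+q\epsilon L$. The maximizer in (L2) is unique.

Thus Li's value is correct whenever $\ln\kappa=o(n)$. Beyond that range it can fail. At $\ln\kappa=2n$, part (c) gives $W_n\sim2W_\infty$, which is half a bit more.

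Now let $H_i$ be any orthogonal matrices with entries $\pm n^{-1/2}$, and let $Z_i$ be independent diagonal matrices of independent uniform signs. Put $V_j=Z_1H_1\cdots Z_jH_j$ and $W_n^{(j)}=W_n^{V_j}$. For Sylvester matrices, $V_3$ can be applied in $O(n\log n)$ operations.

**Theorem 3 (three rounds are optimal).** Let $V=V_3$.

(a) For all $\epsilon,\zeta,p>0$ there is a $C$ such that, for every $\Sigma$ with spectrum in $[\epsilon,1]$,
$$\Pr\Big(\max_{1\le k\le n}|\pi_k-h(k/n)|>\zeta\Big)\le Cn^{-p}.$$

(b) $\sup_{\kappa>1}W_n^{(3)}(\kappa)/W_n(\kappa)\to1$ as $n\to\infty$.

**Theorem 4 (fewer rounds).**

(a) For Sylvester matrices, Theorem 3(a) is false for $V_2$.

(b) For Sylvester matrices, as $\kappa\to\infty$,
$$\frac{(e\ln2)^2}2-o(1)\le\liminf_n\frac{W_n^{(1)}}{W_\infty}\le\limsup_n\frac{W_n^{(1)}}{W_\infty}\le2+o(1).$$
Along $L=2,4,8,\dots$ the lower bound improves to $2-o(1)$. The upper bound also holds for two rounds.

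(c) Let $V=Q^\top H_1Q$ be the fake Haar rotation, with $Q$ a uniform signed permutation. Then $\mathbb E\frac1n\sum_k|\pi_k-h(k/n)|\to0$, uniformly over $\Sigma$ with spectrum in a fixed interval $[\epsilon,1]$.

The ratios in (b) correspond to $0.41$ and $0.5$ bit. We do not determine the exact worst case for two rounds, and we give no rate in Theorem 3(b).

**Duality.** Let $J$ reverse the coordinates. Jacobi's identity for complementary minors and the definition of $h$ give
$$\pi_k(S)^{-1}=\pi_{n+1-k}(JS^{-1}J),\qquad h_\Sigma(t)^{-1}=h_{\Sigma^{-1}}(1-t).\tag{2}$$

## 3. Proof of Theorem 1

The idea is that expected pivots satisfy, as an inequality, a recursion that ratios of elementary symmetric polynomials satisfy exactly.

Let $\sigma_m$ be the elementary symmetric polynomials of $\lambda$, and put
$$f_m=\frac{\sigma_m}{\sigma_{m-1}},\qquad a_m=\frac m{n-m+1}f_m.$$
The $a_m$ are the approximate pivots proposed in [3], and their convergence to $h$ is known [10]. Note that $f_m(\lambda^{-1})=1/f_{n+1-m}(\lambda)$, and likewise for $a_m$.

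Let $\lambda^{(j)}$ be $\lambda$ with its $j$-th entry deleted. For $1\le m<n$ and $y_j=f_m(\lambda^{(j)})$ we have $\lambda_j+y_j=\sigma_m(\lambda)/\sigma_{m-1}(\lambda^{(j)})$. Hence
$$\sum_j\frac{\lambda_j}{\lambda_j+y_j}=m,\qquad\sum_j\frac{\lambda_jy_j}{\lambda_j+y_j}=(m+1)f_{m+1}.\tag{3}$$

**Lemma 5.** $h(k/n)\le a_k\le h((k-1)/n)$ for $1\le k\le n$.

*Proof.* We have $a_1=\mathrm{AM}=h(0)$. Fix $1\le m<n$ and $s=s_{m/n}$. By Newton's inequalities $f_m$ is non-decreasing in each variable, so $\lambda_i\ge\lambda_j$ implies $y_i\le y_j$. The numbers
$$d_j=\frac{\lambda_j}{\lambda_j+y_j}-\frac{\lambda_j}{\lambda_j+s}$$
sum to zero and have the sign of $s-y_j$. The positive ones therefore belong to larger eigenvalues than the negative ones, and $\sum_j\lambda_jd_j\ge0$. By (3),
$$(m+1)f_{m+1}=ms-\sum_j\lambda_jd_j\le ms.$$
This says $a_{m+1}\le h(m/n)$. Applying it to $\lambda^{-1}$ gives the lower bound. ∎

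Take $\Sigma$ diagonal. Let $G$ be an $n\times n$ standard Gaussian matrix, and put $R_k(\lambda)=\pi_k(G^\top\Sigma G)$. In the QR decomposition of $G$, the orthogonal factor is Haar and independent of the triangular factor. So
$$R_k\overset d=\chi^2_{n-k+1}\,\pi_k,\tag{4}$$
with independent factors.

**Lemma 6.** $\mathbb ER_k\le(k-2)f_{k-2}$ for $3\le k\le n$, and $\mathbb ER_k\ge(k+2)f_{k+2}$ for $2\le k\le n-2$.

*Proof.* For $k<n$, let $G_k$ consist of the first $k$ columns of $G$, with rows $g_j^\top$. Let $P$ project onto the range of $\Sigma^{1/2}G_k$. Then $\mathbb E[R_{k+1}\mid G_k]=\sum_j\lambda_j(1-P_{jj})$.

Put $S_j=\sum_{i\ne j}\lambda_ig_ig_i^\top$ and $Y_j=1/(g_j^\top S_j^{-1}g_j)$. The Sherman–Morrison formula gives $1-P_{jj}=Y_j/(\lambda_j+Y_j)$. The matrix $S_j$ is orthogonally invariant and independent of $g_j$, and its last pivot is $1/(S_j^{-1})_{kk}$. Hence
$$\mathbb ER_{k+1}=\sum_j\mathbb E\frac{\lambda_jY_j}{\lambda_j+Y_j},\qquad Y_j\overset d=\frac{R_k(\lambda^{(j)})}{\chi_k^2},\tag{5}$$
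with independent numerator and denominator.

*Upper bound.* We induct on $k$, in all dimensions at once. For $k=3$, $\mathbb ER_3\le\operatorname{tr}\Sigma=f_1$. Suppose the bound holds for some $k\ge3$. Since $\mathbb E[1/\chi_k^2]=1/(k-2)$, we get $\mathbb EY_j\le f_{k-2}(\lambda^{(j)})$. The summand in (5) is increasing and concave in $Y_j$. Jensen's inequality and (3) give $\mathbb ER_{k+1}\le(k-1)f_{k-1}$.

*Lower bound.* Apply the upper bound to $\lambda^{-1}$ at index $n+1-k$. By (2) and (4), for $k\le n-2$,
$$\mathbb E\frac1{\pi_k}\le\frac{n-k-1}{kf_{k+2}},\qquad\text{so}\qquad\mathbb E\frac1{R_k}\le\frac1{kf_{k+2}}.$$
Thus $\mathbb E[1/Y_j]\le1/f_{k+2}(\lambda^{(j)})$ for $1\le k\le n-3$. The summand in (5) is decreasing and convex in $1/Y_j$. Jensen's inequality and (3) give $\mathbb ER_{k+1}\ge(k+3)f_{k+3}$. ∎

**Part (a).** By (4) and Lemma 6, in the respective ranges of $k$,
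$$\frac{n-k-1}{n-k+1}\,a_{k+2}\le\mathbb E\pi_k\le\frac{n-k+3}{n-k+1}\,a_{k-2}.$$
Now apply Lemma 5. The remaining cases are immediate: $\mathbb E\pi_2\le\mathbb E\pi_1=\mathrm{AM}$, and the claimed lower bound is non-positive for $k\ge n-1$. The bound on $\mathbb E[1/\pi_k]$ follows from the upper bound by (2).

**Part (b).** Since $h$ is monotone,
$$\frac1n\sum_kh\Big(\frac{k-3}n\Big)\le D+\frac{3\,\mathrm{AM}}n,\qquad D-\frac{3\,\mathrm{AM}}n\le\frac1n\sum_kh\Big(\frac{k+2}n\Big)\le D.$$
The weights $2/(n-k+1)$ increase in $k$ and have mean $\eta_n$. Average (a) over $k$ and apply Chebyshev's sum inequality.

**Part (c).** Let $c_k=\frac k{k+2}h(\frac{k+2}n)$, with mean $\bar c$. By (a), $\mathbb E[(\pi_k-c_k)^2/\pi_k]\le\mathbb E\pi_k-c_k$. Cauchy–Schwarz gives
$$\mathbb E\,\frac1n\sum_k|\pi_k-c_k|\le\sqrt{\mathbb E\bar\pi\,(\mathbb E\bar\pi-\bar c)}.$$
Also $c_k\le h(k/n)$, and $\frac1n\sum_k(h(k/n)-c_k)\le D-\bar c$. Monotonicity gives $h(k/n)\le\mathrm{AM}\min(1,N/k)$, so
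$$D-\bar c\le\frac DN\Big(3+2\sum_k\frac{\min(1,N/k)}k\Big)=O\Big(D\,\frac{\ln N}N\Big).$$
By (b) and $N\le n$, also $\mathbb E\bar\pi-D\le CD\ln N/N$. Combining these estimates proves (c). ∎

## 4. The pivot law for Hadamard rotations

Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $F^\circ=F-\tau(F)I$. A *word* is a matrix
$$X=\hat A_1B_1\hat A_2\cdots B_{\ell-1}\hat A_\ell,$$
where the $A_i$ are symmetric, the $B_i$ are diagonal, and all are deterministic and traceless.

The next proof follows the moment method of Anderson and Farrell [5]. It uses no random permutation. Its Frobenius norms will let us treat matrices of small rank.

**Lemma 7.** For $V=V_3$, every word and all $k$ and $p\ge1$,
$$\|X_{kk}\|_p\le C_{\ell,p}\prod_{i\le\ell}\frac{\|A_i\|_F}n\prod_{i<\ell}\|B_i\|_F.$$

*Proof. Step 1: two rounds make all entries small.* Let $A$ be symmetric and traceless, and let $A'=V_1^\top AV_1$. Each $A'_{aa}$ is a quadratic form in the signs with mean $\tau(A)=0$, and
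$$\|A'_{aa}\|_2\le\sqrt2\,\|A\|_F/n.\tag{6}$$
With $z_a$ denoting the signs of $Z_2$,
$$(V_2^\top AV_2)_{xy}=\sum_a(H_2)_{ax}(H_2)_{ay}A'_{aa}+\sum_{a\ne b}(H_2)_{ax}(H_2)_{by}z_az_bA'_{ab}.$$
Each sum has $L^2$ norm at most $\sqrt2\|A\|_F/n$. For the first this follows from (6), and for the second by conditioning on $Z_1$. The entry is a polynomial of degree at most four in independent signs. Bonami's hypercontractive inequality therefore gives
$$\|(V_2^\top AV_2)_{xy}\|_p\le C_p\|A\|_F/n.\tag{7}$$

*Step 2: the third round.* Put $\alpha_i=V_2^\top A_iV_2$, $\beta_i=H_3B_iH_3^\top$ and $u=H_3e_k$. Each $\beta_i$ has zero diagonal. With $z_x$ now denoting the signs of $Z_3$,
$$X_{kk}=\sum_{x\in[n]^{2\ell}}z_{x_1}\cdots z_{x_{2\ell}}\ u_{x_1}u_{x_{2\ell}}\prod_{i\le\ell}(\alpha_i)_{x_{2i-1}x_{2i}}\prod_{i<\ell}(\beta_i)_{x_{2i}x_{2i+1}}.$$

Expand $\mathbb EX_{kk}^p$ for even $p$. Group the terms by the partition of the $2\ell p$ index positions into classes of equal value. Averaging over $Z_3$ removes every partition with a singleton class. A partition also contributes zero if it joins the two positions of one $\beta$-factor. In each remaining term, (7) and Hölder's inequality bound the expected product of the $\alpha$-entries by $C\prod_i(\|A_i\|_F/n)^p$.

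It remains to sum the absolute values of the products of $u$- and $\beta$-entries, with one variable for each class. Every variable occurs in at least two different factors. Sum out the variables one at a time, using
$$\sum_x\prod_{i\in I}|\varphi_i(x)|\le\prod_{i\in I}\|\varphi_i\|_{\ell^2}\qquad(|I|\ge2).$$
Each step replaces the factors involved by their $\ell^2$ norms in that variable. The result is at most $\prod_i\|B_i\|_F^p$. The number of partitions depends only on $\ell$ and $p$. ∎

### A test vector

We bound pivots by inserting an explicit vector in (1). It is modelled on the trace-free iterations of orthogonal approximate message passing [11].

Fix $1\le m<k\le n$ and $t=m/n$. Let $P$ project onto the first $m$ coordinates and put $B=I-P/t$. Then
$$\tau(B)=0,\qquad\tau(B^2)=\frac{1-t}t,\qquad\|B\|_F^2\le\frac nt,\qquad\|B^2\|_F\le\frac{\sqrt n}{t^{3/2}}.\tag{8}$$
For a traceless symmetric $A$ and $\ell\ge1$, define
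$$w_i=(B\hat A)^ie_k,\qquad x=(I-\hat A)(w_0+\dots+w_{\ell-1})+w_\ell.\tag{9}$$
Since $(I-P)w_{i+1}=(I-P)\hat Aw_i$, the sum telescopes to $(I-P)x=e_k$. Hence $\pi_k\le x^\top\hat\Sigma x$. Put
$$\rho=\tau(A^2)\tau(B^2),\qquad\gamma'=\frac{\|A\|_F^2\|B^2\|_F+\|A^2\|_F\|B\|_F^2}{n^2},\qquad\gamma=\gamma'+\frac{\|A\|_F}n.$$

**Lemma 8.** Let $V=V_3$, $\rho\le1$ and $F\succeq0$. With $C=C(i,j,p)$,
$$\big\|w_i^\top\hat Fw_j-\delta_{ij}\rho^i\tau(F)\big\|_p\le C\big(\gamma\,\tau(F)+\|F\|_F/n\big),\tag{10}$$
$$\mathbb E\,w_i^\top\hat Fw_i\le C\rho^i\tau(F).\tag{11}$$

*Proof.* We have the identities
$$w_i^\top\hat Fw_j=\tau(F)\,w_i^\top w_j+w_i^\top\widehat{F^\circ}w_j,$$
$$w_i^\top w_j=\rho\,w_{i-1}^\top w_{j-1}+w_{i-1}^\top\big[\hat A(B^2)^\circ\hat A+\tau(B^2)\widehat{(A^2)^\circ}\big]w_{j-1}\qquad(i,j\ge1),$$
$$w_0^\top w_j=e_k^\top\hat Aw_{j-1}\qquad(j\ge1).$$
The last term in each line is a combination of $(k,k)$ entries of words. By Lemma 7, their $L^p$ norms are at most
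$$C\rho^{(i+j)/2}\|F\|_F/n,\qquad C\rho^{(i+j-2)/2}\gamma',\qquad C\|A\|_F/n,$$
respectively. Induction from $|w_0|=1$ gives (10). For (11), use also $\gamma'\le2\rho$ and $\|F\|_F\le\operatorname{tr}F$. ∎

### Proof of Theorem 3(a)

Put
$$\Phi=\Sigma(\Sigma+s_tI)^{-1},\qquad v=\tau(\Phi-\Phi^2),\qquad A=\frac{\Phi-tI}{1-t}.$$
Using $\tau(\Phi)=t$ and $\Sigma(I-\Phi)=s_t\Phi$, we find
$$\rho=1-\frac v{t(1-t)},\qquad\tau\big(\Sigma(I-A)^2\big)=(1-\rho)h(t).$$

The eigenvalues of $\Phi$ are within a factor $\kappa$ of their mean $t$. Those of $I-\Phi$ are within a factor $\kappa$ of $1-t$. So $v\ge\epsilon t(1-t)$ and $\rho\le1-\epsilon$. Writing $\Phi-tI=(1-t)\Phi-t(I-\Phi)$ gives $\|A\|\le\kappa t$. By (8), $\gamma\le3\kappa^2n^{-1/2}$ and $\rho\le\kappa^2t(1-t)$.

These formulas for $v$ and $\rho$ make sense for all $t\in(0,1)$. Differentiating $T(s_t)=t$ gives $(\ln h)'=-\rho/v\in[-\kappa^3,0]$, so $h$ is $\kappa^3$-Lipschitz.

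Apply (10) with $F=\Sigma(I-A)^a\succeq0$ for $a=0,1,2$. This gives
$$\pi_k\le(1-\rho^\ell)h(t)+\rho^\ell\,\mathrm{AM}+\xi_k\le h(m/n)+(1-\epsilon)^\ell+\xi_k,\tag{12}$$
where $\|\xi_k\|_p\le C(\kappa,\ell,p)\,n^{-1/2}$ for every $p$.

For $k\ge2$ take $m=k-1$. For $k=1$ use $\|\pi_1-\mathrm{AM}\|_p\le C_pn^{-1/2}$, which follows from Lemma 7. Given $\zeta'>0$, choose $\ell$ large and apply Markov's inequality and a union bound. Outside an event of probability smaller than any fixed power of $1/n$,
$$\pi_k\le h((k-1)/n)+\zeta'\quad\text{for all }k.$$

The matrix $V_3J$ is again a three-round rotation. Applying the same bound to it and to $\epsilon\Sigma^{-1}$, and using (2), gives $1/\pi_k\le1/h(k/n)+\kappa\zeta'$. Since $\pi_k,h\le1$, we get $\pi_k\ge h(k/n)-\kappa\zeta'$. The Lipschitz bound on $h$ finishes the proof. ∎

### Proof of Theorem 4(c)

For this rotation, Anderson and Farrell [5, Corollary 3.2] prove that all deterministic traceless $A_i,B_i$ satisfy
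$$\big|\mathbb E\operatorname{tr}(\hat A_1B_1\cdots\hat A_\ell B_\ell)\big|\le C_\ell\prod_i\|A_i\|\|B_i\|.\tag{13}$$

Let $X$ be a word whose factors have bounded norm, and let $Z$ be an independent diagonal sign matrix. Then $\sum_kX_{kk}^2=\mathbb E_Z\operatorname{tr}(XZX^\top Z)$. Replacing $Z$ by $Z^\circ$ changes this by $O(n\,\mathbb E|\tau(Z)|)=O(\sqrt n)$, and (13) then applies. Hence
$$\frac1n\sum_k\mathbb E|X_{kk}|=O(n^{-1/4}).$$

Fix $\delta>0$ and $m=\lfloor i\delta n\rfloor<n$ with $i\ge1$, so that $\|B\|$ is bounded. By the identities in the proof of Lemma 8, the error $\xi_k$ in (12) is a bounded linear combination of entries $X_{kk}$. The words $X$ involved do not depend on $k>m$. Letting $n\to\infty$ and then $\ell\to\infty$ gives
$$\frac1n\sum_{k>m}\mathbb E\big(\pi_k-h(m/n)\big)_+\to0.$$

Now sum over $i$, use the Lipschitz bound on $h$, bound the first $\delta n$ pivots by $1$, and let $\delta\to0$. This gives $\frac1n\sum_k\mathbb E(\pi_k-h(k/n))_+\to0$. The negative parts follow from (2), because $VJ$ also satisfies (13). ∎

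## 5. The worst case

### Proof of Theorem 2(a)

This is the standard averaging argument. If $O$ is Haar and independent of $V$, then $OV$ is Haar. So the value of $\mathbb E\bar\pi$ for $O^\top\Sigma O$ under $V$, averaged over $O$, equals the Haar value for $\Sigma$. Some $O$ gives at least the average. ∎

### Proof of Theorem 2(d)

By Fubini's theorem,
$$D=\int_0^\infty\!\int_0^{T(s)}\frac t{1-t}\,dt\,ds=\int_0^\infty\big[-\ln(1-T(s))-T(s)\big]\,ds.$$
For $\nu_q$ we have $1-T(s)=\frac{s(s+c)}{(s+1)(s+\epsilon)}$, and integration gives the stated formula. As a function of $q$, it has derivative $D'=\epsilon L-(1-\epsilon)\ln c>0$.

The critical points of $D/\mathrm{GM}=De^{(1-q)L}$ are the zeros of $\varphi=D'-LD$. We have
$$\varphi(0)=\varphi(1)=0,\qquad\varphi''=(1-\epsilon)^2c^{-2}(1-\epsilon-Lc).$$
Since $\varphi''$ has at most one zero, Rolle's theorem leaves at most one zero of $\varphi$ in $(0,1)$. ∎

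### Two elementary bounds

Let $\Pi$ be an orthogonal projection of rank $r$. For Haar $V$, (4) gives
$$\mathbb E\pi_k(\hat\Pi)=\frac{(r-k+1)_+}{n-k+1}.$$
Taking $\Sigma=\Pi+\epsilon(I-\Pi)\succeq\Pi$ shows that $W_n\ge M_n$. The choice $r=\lceil2n/L\rceil$ then gives
$$W_n\ge M_n\ge2e^{-2}L^{-2}\kappa^{1-1/n}\qquad(L\ge2).\tag{14}$$

Next, suppose that some numbers in $[\epsilon,b]$, with $b>\epsilon$, have geometric mean $\epsilon e^y$. By convexity of the exponential, their arithmetic mean is at most
$$\epsilon+\frac{by}{\ln(\kappa b)}.\tag{15}$$

### Proof of Theorem 2(b)

By (L2) and $1\le W_\infty\le\kappa$, we have $W_\infty\asymp\kappa/(1+L)^2$. By (15) with $b=1$,
$$\mathrm{AM}/\mathrm{GM}\le\min(\kappa,1+\kappa/L)\le C(1+L)W_\infty.$$
Theorem 1(b) therefore gives $W_n/W_\infty\le(1+\eta_n)(1+C(1+L)/n)$, which is the upper bound.

For the lower bound, round the optimal $q$ up to a multiple of $1/n$. This does not decrease $D$, and it multiplies $\mathrm{GM}$ by at most $e^{L/n}$. Theorem 1(b) gives
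$$W_n/W_\infty\ge1-C\ln(n\kappa)/n.$$
This suffices when the right side is at least $\frac12$. Otherwise $\ln(n\kappa)/n$ is bounded below, and we use $W_n/W_\infty\ge e^{-L/n}/C'$. The latter follows from (14) if $L\ge2$, and from $W_n\ge1$ if $L<2$. ∎

### Matrices of small rank

**Lemma 9.** Let $V$ be Haar or $V_3$. Let $\Sigma=\Pi+\theta I$, where $\Pi$ is an orthogonal projection of rank $r\ge1$. If $q=r/n\to0$ and $0<\theta=o(q^2)$, then
$$\mathbb E\bar\pi\le(1+o(1))\frac{r(r+1)}{2n^2}.$$

*Proof.* By passing to subsequences, assume that $r\to\infty$ or that $r$ is constant. For both rotations, $\mathbb E\pi_k\le\mathbb E\hat\Sigma_{kk}=q+\theta$.

For $V_3$ we use (9) with $m=k-1$ and $A=c(\Pi-qI)/(1-q)$, where $0<c\le1$. Then $\|A\|\le1$ and
$$\rho=c^2\,\frac{q(1-t)}{t(1-q)},\qquad\hat\Pi x=\hat\Pi\big[(1-c)(w_0+\dots+w_{\ell-1})+w_\ell\big].$$
If $\rho\le1$, then (11) gives $\mathbb E|x|^2\le C_\ell$, so
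$$\mathbb E\pi_{m+1}\le\mathbb E|\hat\Pi x|^2+C_\ell\theta.\tag{16}$$

*Late pivots.* We claim that for each fixed integer $K\ge5$,
$$\sum_{k>Kr}\mathbb E\pi_k\le\big(C/K+o(1)\big)\frac{r^2}n.\tag{17}$$
For $V_3$, take $c=1$ and $\ell=2$. For $m\ge r$ we have $\rho\le r/m$, so (11) and (16) give $\mathbb E\pi_{m+1}\le Cq(r/m)^2+C\theta$. Summing over $m\ge Kr$ gives (17).

For Haar $V$, the bound $T(s)\le q+(1-q)\theta/(s+\theta)$ gives $h(t)\le\theta t/(t-q)$ for $t>q$. Theorem 1(a) then gives $\mathbb E\pi_k\le6\theta$ for $k>5r$, which implies (17).

It remains to show, for fixed $K$, that
$$\sum_{k\le Kr}\mathbb E\pi_k\le(1+o(1))\frac{r(r+1)}{2n}.\tag{18}$$

*Early pivots, $r\to\infty$.* For Haar $V$, Theorem 2(d) gives $D\sim q^2/2$ after rescaling, and $\mathrm{AM}/n=o(q^2)$. So Theorem 1(b) gives (18).

For $V_3$, fix $y\in(0,K)$ with $y\ne1$. Take $m=\lfloor yr\rfloor$ and $c=\min(y,1)$. Then $\rho\to\rho_0:=\min(y,1/y)<1$. By (8), $\gamma=O(r^{-1/2})$, and $\|\Pi\|_F/n=qr^{-1/2}$. By (10) and (16),
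$$\limsup\frac{\mathbb E\pi_{m+1}}q\le\frac{(1-c)^2}{1-\rho_0}+\rho_0^\ell.$$
As $\ell\to\infty$, the right side tends to $(1-y)_+$. The ratio on the left is at most $1+o(1)$, uniformly in $y$. The reverse Fatou lemma gives
$$\limsup\frac1{qr}\sum_{k\le Kr}\mathbb E\pi_k\le\int_0^K(1-y)_+\,dy=\frac12,$$
which is (18).

*Early pivots, $r$ constant.* Write $\Pi=\sum_{a\le r}u_au_a^\top$ with orthonormal $u_a$. Let $\Gamma$ be the $r\times Kr$ matrix with entries $\Gamma_{ak}=\sqrt n\,u_a^\top Ve_k$. We claim that $\Gamma$ converges in law to a standard Gaussian matrix. This is classical for Haar $V$. For $V_3$ we argue as in the single-vector case treated in [8].

Put $v_a=V_1^\top u_a$ and $y_a=V_2^\top u_a$. By Hoeffding's inequality, their sup norms tend to zero in probability. Given $V_2$, the matrix $\Gamma$ is linear in the signs of $Z_3$, with coefficients bounded by $\max_a\|y_a\|_\infty$. Its conditional covariances are
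$$\mathbb E[\Gamma_{ak}\Gamma_{bl}\mid V_2]=y_a^\top S_{kl}\,y_b,\qquad S_{kl}=\operatorname{diag}_x\big(n(H_3)_{xk}(H_3)_{xl}\big).$$
For $k=l$ this equals $\delta_{ab}$. For $k\ne l$, the matrix $O=H_2S_{kl}H_2^\top$ is orthogonal with zero diagonal, and the covariance is $v_a^\top Z_2OZ_2v_b$. Given $Z_1$, its second moment is at most
$$2\sum_{x,x'}O_{xx'}^2(v_a)_x^2(v_b)_{x'}^2\le2\|v_b\|_\infty^2.$$
Lindeberg's theorem now proves the claim.

For $k\le Kr$ we have $n\pi_k=\pi_k(\Gamma^\top\Gamma+n\theta I)$, and $n\theta\to0$. The function $S\mapsto S_{kk}-\pi_k(S)$ is non-negative and lower semicontinuous, and $n\,\mathbb E\hat\Sigma_{kk}\to r$. The $k$-th pivot of the Gaussian limit has mean $(r-k+1)_+$. Fatou's lemma gives $\limsup n\,\mathbb E\pi_k\le(r-k+1)_+$. Summing over $k$ gives (18). ∎

### Proofs of Theorems 2(c) and 3(b)

Consider any sequence with $\kappa\to\infty$ and $n\to\infty$, and let $V$ be Haar or $V_3$. We show that
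$$W_n^V\le(1+o(1))M_n.\tag{19}$$

Scale $\Sigma$ so that $\lambda_{\max}=1$, and put $\theta=L^{-7}$. Let $\Pi$ be the spectral projection onto the eigenvalues above $\theta$. Let $r\ge1$ be its rank, and put $y=(r-1)/n$. Then $\Sigma\preceq\Pi+\theta I$ and
$$1/\mathrm{GM}\le\theta^{-y}\kappa^{1-r/n}=\kappa^{1-1/n}e^{-y(L-7\ln L)}.$$
There are three cases.

- If $y\ge3\ln L/L$, then $\bar\pi\le1$ gives $\bar\pi/\mathrm{GM}=O(L^{-3}\kappa^{1-1/n})$. This is $o(M_n)$ by (14).
- If $r/n\le L^{-3}$, then $\bar\pi\le\mathrm{AM}\le2L^{-3}$ gives the same bound.
- Otherwise $r/n\to0$, $\theta=o(r^2/n^2)$ and $\theta^{-y}\to1$. Lemma 9 gives $\mathbb E\bar\pi/\mathrm{GM}\le(1+o(1))M_n$.

This proves (19).

If instead $n$ is fixed and $V$ is Haar, the third case forces $r=1$ for large $L$. As $\theta\downarrow0$, the expected mean pivot of $\hat\Pi+\theta I$ decreases to that of $\hat\Pi$, which is $1/n^2$. So (19) holds here too. Every sequence of dimensions has a subsequence that is constant or tends to infinity, so (14) and (19) prove Theorem 2(c).

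For Theorem 3(b), the ratio is at least $1$ by Theorem 2(a). Take any sequence $\kappa_n$. Along subsequences with $\kappa_n\to\infty$, the ratio tends to $1$ by (14) and (19). Along bounded subsequences, Theorems 3(a) and 1(b) give $\mathbb E\bar\pi=(1+o(1))D$ for both rotations, uniformly in $\Sigma$. ∎

## 6. One and two rounds

The examples below are diagonal, so $Z_1$ has no effect on them. Let $\mathsf H_n$ be the normalized Sylvester matrix. It satisfies $\mathsf H_n=\mathsf H_{n/m}\otimes\mathsf H_m$ for powers of two $m\le n$.

### Proof of Theorem 4(a)

Take $\Sigma=\operatorname{diag}(1,\epsilon)\otimes I_{n/2}$ and write $Z_2=\operatorname{diag}(Z',Z'')$. Multiplying out shows that $V_2^\top\Sigma V_2$ is block diagonal, with blocks
$$\frac{1+\epsilon}2\,I\pm\frac{1-\epsilon}2\,\mathsf H_{n/2}Z'Z''\mathsf H_{n/2}.$$
So $\pi_{n/2+1}$ is the first diagonal entry of the second block. It tends to $(1+\epsilon)/2$ in probability, whereas $h(1/2)=\sqrt\epsilon$. ∎

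### Proof of Theorem 4(b)

*Lower bound.* We use the subgroup construction familiar from sketching [12, §3.3]. For a power of two $m$, take $\Sigma=I_{n/m}\otimes\operatorname{diag}(1,\epsilon,\dots,\epsilon)$, where the second factor is $m\times m$.

After one round the matrix has $n/m$ diagonal blocks, and all its diagonal entries are at least $1/m$. The first pivot of each block is therefore at least $1/m$, in any column order. With $u=L/m$,
$$\frac{\bar\pi}{\mathrm{GM}}\ge\frac{\kappa^{1-1/m}}{m^2}=\frac\kappa{L^2}\,u^2e^{-u}.$$
For large $L$, choose $m$ with $u\in[\ln4,2\ln4]$. Then $u^2e^{-u}\ge(\ln2)^2$. If $L$ is a power of two, choose $u=2$. Comparing with (L2) gives both lower bounds.

*Upper bound.* Fix a large $\kappa$, and let $\Sigma$ have spectrum in $[\epsilon,1]$ with $\mathrm{GM}=\epsilon e^y$. Put $b=y/L+L^{-2}$. By (15), $\mathrm{AM}\le\epsilon+y/L$, so $b-\mathrm{AM}\ge L^{-2}-\epsilon>0$.

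Apply (6) and hypercontractivity to the last round, conditionally on any earlier round. With probability $1-o(1)$ as $n\to\infty$, uniformly in $\Sigma$, every diagonal entry of $\hat\Sigma$ is at most $b$. On this event the pivots lie in $[\epsilon,b]$, and their geometric mean is $\mathrm{GM}$. By (15),
$$\frac{\bar\pi}{\mathrm{GM}}\le1+\frac{\kappa\,e^{-y}\,y(y+1/L)}{L(L-2\ln L)}\le\big(4e^{-2}+o_\kappa(1)\big)\frac\kappa{L^2}.$$
Off this event the ratio is at most $\kappa$. Let $n\to\infty$ and compare with (L2). ∎
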